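\documentclass[12pt]{amsart}
\usepackage{amssymb,stmaryrd,geometry,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\lc}{\llbracket}
\newcommand{\rc}{\rrbracket}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}

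\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}

\begin{document}
\title{Dimension of fixed loci of \(p\)-groups in characteristic \(p\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how characteristic numbers bound the dimension of the fixed locus of a finite \(p\)-group in characteristic \(p\).
For odd \(p\), the bound known for diagonalizable groups holds exactly when the group is cyclic.
Indeed, every noncyclic \(p\)-group of order \(q\) acts with a single fixed point on a smooth projective variety of dimension \(q+1\) whose cobordism class is indecomposable modulo \(p\).
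We prove a substitute bound, which applies to all \(p\)-groups and to singular varieties.
For \(\Zz/p\times\Zz/p^s\), we show that it accounts for every relation among the Euler characteristics modulo \(p\) attached to an equivariant vector bundle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wild actions and Chern numbers}
How small can the fixed locus of a finite \(p\)-group \(G\) on a smooth projective variety \(X\) be?
Write \(q=|G|\), and for a partition \(\alpha=(\alpha_1,\ldots,\alpha_l)\) set
\[
\pi_q(\alpha)=\lfloor\alpha_1/q\rfloor+\cdots+\lfloor\alpha_l/q\rfloor.
\]
When \(G\) is abelian and the characteristic is not \(p\), Haution \cite[Corollary~3]{Dim} (see also \cite{Modp}) proved that the Chern numbers \(c_\alpha(X)=\deg c_\alpha(-T_X)\) satisfy
\begin{equation}
\label{eq:tame}\tag{\(*\)}
c_\alpha(X)\not\equiv0 \bmod p\quad\Longrightarrow\quad\dim X^G\ge\pi_q(\alpha).
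\end{equation}
The topological prototype is due to Kosniowski and Stong \cite{KS}.

This paper concerns the wild case, which is raised as an open problem in \cite[\S1.3]{Dim}.
From now on \(k\) is an algebraically closed field of characteristic \(p\), and \(G\) is a finite \(p\)-group of order \(q\).
It is known that a Chern number prime to \(p\) forces a fixed point \cite[(1.1.2)]{fpt}.
Moreover \(G\) acts linearly on \(\Pp^n\) with a fixed locus of dimension \(\lfloor n/q\rfloor\), and no linear action does better.
Both facts suggest that \eqref{eq:tame} should persist.
Our first result, proved as (\ref{th:example}), shows that it does not.

\begin{thm}
\label{thm:example}
Assume that \(p\) is odd and that \(G\) is not cyclic.
Then \(G\) acts with exactly one fixed point on a smooth connected projective variety \(X\) of dimension \(q+1\) such that \(c_{(q+1)}(X)\) is prime to \(p\).
\end{thm}

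The failure is unbounded: the power \(X^l\) has one fixed point, while \eqref{eq:tame} predicts a fixed locus of dimension at least \(l\).
A part of \eqref{eq:tame} does survive, see (\ref{cor:bound}).

\begin{thm}
\label{thm:bound}
Write \(G\) as the semidirect product of a normal subgroup \(N\) and a cyclic group (one may always take \(N=G\)).
Then \eqref{eq:tame} holds for every partition whose parts are divisible by \(|N|\).
\end{thm}

\begin{cor}
For odd \(p\), the implication \eqref{eq:tame} holds for all smooth projective \(G\)-varieties and all partitions if and only if \(G\) is cyclic.
\end{cor}

\subsection{Characteristic numbers of vector bundles}
Theorem~\ref{thm:bound} comes from a statement about arbitrary equivariant vector bundles on possibly singular varieties.
In that setting we can ask for the complete list of restrictions.

Let \(\Lambda\) be the ring of symmetric functions over \(\Fp\), with its monomial basis \(m_\alpha\).
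If \(f\in\Lambda\) and \(E\) is a vector bundle with \(K\)-theoretic roots \(L_1,\ldots,L_r\), set
\[
f(E)=f(L_1-1,\ldots,L_r-1,0,\ldots).
\]
The Euler characteristics \(\chi(X,f(E))\in\Fp\) are the \(K\)-theoretic characteristic numbers of \((X,E)\).
They include its Chern numbers modulo \(p\).

Let us call \(f\) a \emph{\(d\)-relation} for \(G\) if \(\chi(X,f(E))=0\) whenever \(E\) is an equivariant vector bundle on a projective \(G\)-variety \(X\) with \(\dim X^G\le d\).
The next theorem is proved as (\ref{th:main}).

\begin{thm}
\label{thm:main}
Let \(p\) be any prime, and \(d\ge0\).
Assume that \(G\) is not cyclic.
Then every \(d\)-relation for \(G\) belongs to the ideal of \(\Lambda\) generated by the elements
\[
(m_\alpha)^p\quad\text{with}\quad\pi_{q/p}(\alpha)>d.
\]
If \(G=\Zz/p\times\Zz/p^s\), this ideal is exactly the set of \(d\)-relations.
\end{thm}

When \(G\) is cyclic, the power sum \(m_{(n)}\) is a \(0\)-relation for every \(n\ge q\), by (\ref{prop:cyclic}).
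For \(n\) prime to \(p\) this element is indecomposable in \(\Lambda\), so we obtain the following contrast.

\begin{cor}
If \(G\) is not cyclic, then for every \(n\) prime to \(p\) there is a projective \(G\)-variety \(X\) with finitely many fixed points, and an equivariant vector bundle \(E\) on it, such that \(\chi(X,m_{(n)}(E))\ne0\).
\end{cor}

\subsection{Remarks}
\begin{para}
The varieties produced for Theorem~\ref{thm:main} may be singular, and the bundles are not tangent bundles.
We do not determine the subgroup \(\Delta^d(G)\) of the Lazard ring defined in \cite{Dim}.
Theorem~\ref{thm:example} shows that it can contain classes which are excluded for diagonalizable groups of the same order.
We also leave open Theorem~\ref{thm:example} for \(p=2\), and the exact set of \(d\)-relations for the remaining noncyclic groups.
\end{para}

\begin{para}
Several ingredients have precedents.
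Sheaves measuring the multiplicities of indecomposable modules appear in work of Borne \cite{Borne} and Symonds \cite{Symonds}, and the additivity of norms modulo traces is familiar from Smith theory.
Deformations in equal characteristic which split a wild ramification point of a curve go back to Oort, Sekiguchi and Suwa, see \cite{BM}.
Our argument in \S\ref{sect:summands} uses the fact that a singularity category can contain summands of a point which are not represented by sheaves supported at that point, compare \cite{Orlov}.
\end{para}

\subsection{Strategy of the proof}
The lower bound is obtained in two steps.
A norm construction localizes \(|N|\)-th powers on \(X^N\).
The remaining cyclic group is handled by the Lefschetz formula on the derived fixed scheme.

The other results rest on one geometric fact: a noncyclic group acts on a pencil of curves with a single fixed point, which lies on a smooth member.
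Taking fiber products with this pencil cuts down a fixed locus without creating singularities at the relevant points.
For Theorem~\ref{thm:example}, we use it to remove a fixed curve from a trilinear hypersurface.

For Theorem~\ref{thm:main}, we let the matrices of size \(r\) act on a point of a Grassmannian, in the equivariant derived category modulo induced objects.
The resulting summands have Euler characteristics which count composition factors of restricted \(\mathfrak{gl}_r\)-modules.
The pencil then allows us to replace these summands by complexes whose support has finitely many fixed points.

\subsection{Organization of the paper}
Notation is set up in \S\ref{sect:numbers}, and the lower bounds are proved in \S\ref{sect:bounds}.
The pencil and the variety of Theorem~\ref{thm:example} are built in \S\ref{sect:construction}.
Restricted representations enter in \S\ref{sect:restricted}, and Theorem~\ref{thm:main} is deduced in \S\ref{sect:conclusion}.

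\section{Characteristic numbers}
\label{sect:numbers}
A variety is a quasi-projective \(k\)-scheme, and vector bundles have constant rank.
We write \(K_0^G(X)\) for the Grothendieck group of equivariant coherent sheaves on a \(G\)-variety \(X\), and \(D^b_G(X)\) for their bounded derived category.
Euler characteristics are taken in \(\Fp\).

\subsection{Symmetric functions}
\begin{para}
The ring \(\Lambda\) is polynomial in the elementary symmetric functions \(e_i\).
It is a graded Hopf algebra, where \(m_\alpha\) has coproduct \(\sum_{\beta\cup\gamma=\alpha}m_\beta\otimes m_\gamma\).
Its graded dual is \(\Fp[\mathbf b]=\Fp[b_1,b_2,\ldots]\), the monomials \(b_\alpha\) being dual to the \(m_\alpha\).
If \(n\) is a power of \(p\), then \((m_\alpha)^n=m_{n\alpha}\), where \(n\alpha=(n\alpha_1,n\alpha_2,\ldots)\).
\end{para}

\begin{para}
\label{p:RR}
The class \(c_\alpha(E)\) is the value of \(m_\alpha\) on the Chern roots of \(E\).
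It is the leading term of the Chern character of \(m_\alpha(E)\), the latter being defined over \(\Zz\).
Let \(X\) be projective of pure dimension \(n\).
By Riemann--Roch \cite[Theorem~18.3]{Fulton}, we have \(\chi(X,m_\alpha(E))=\deg c_\alpha(E)\cap[X]\) in \(\Fp\) when \(|\alpha|=n\).
Likewise \(\chi(X,\Fc\cdot m_\alpha(E))=0\) when \(|\alpha|\) exceeds the dimension of the support of \(\Fc\).
\end{para}

\subsection{Classes of equivariant bundles}
\begin{definition}
For a projective \(G\)-variety \(X\), an equivariant vector bundle \(E\) and \(\Fc\in K_0^G(X)\), set
\[
\lc\Fc,E\rc=\sum_\alpha\chi(X,\Fc\cdot m_\alpha(E))\,b_\alpha\in\Fp[\mathbf b].
\]
Let \(\mathcal D^d(G)\) be the span of the elements \(\lc\Oc_X,E\rc\) with \(\dim X^G\le d\).
Its orthogonal in \(\Lambda\) is the set of \(d\)-relations.
\end{definition}

\begin{lemma}
\label{lemm:D}
\begin{enumerate}[label=(\roman*)]
\item If \(\dim X^G\le d\), then \(\lc\Fc,E\rc\in\mathcal D^d(G)\) for all \(\Fc\in K_0^G(X)\).
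\item We have \(\mathcal D^d(G)\cdot\mathcal D^{d'}(G)\subset\mathcal D^{d+d'}(G)\).
\item We have \(b_\alpha\in\mathcal D^{\pi_q(\alpha)}(G)\).
\end{enumerate}
\end{lemma}
\begin{proof}
(i): A nonzero semilinear representation of a \(p\)-group in characteristic \(p\) has a nonzero invariant vector.
Apply this at generic points.
By d\'evissage and noetherian induction, \(K_0^G(X)\) is generated by the structure sheaves of the invariant closed subschemes.

(ii): Take products of varieties and external direct sums of bundles.

(iii): Let \(V\) be the direct sum of \(\lfloor n/q\rfloor\) copies of \(kG\) and a nonzero submodule of \(kG\), chosen so that \(\dim V=n+1\).
Then \(\Pp(V)^G\) has dimension \(\lfloor n/q\rfloor\), and \(\lc\Oc_{\Pp(V)},\Oc(1)\rc-b_n\) is a linear combination of \(1,b_1,\ldots,b_{n-1}\).
By induction \(b_n\in\mathcal D^{\lfloor n/q\rfloor}(G)\), and we apply (ii).
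\end{proof}

\section{Lower bounds}
\label{sect:bounds}
In this section \(X\) is a projective \(G\)-variety.

\subsection{Localization of norms}
\begin{proposition}
\label{prop:norm}
Let \(N\) be a normal subgroup of \(G\), and \(\Fc\in K_0^G(X)\).
There is \(\Fc_N\in K_0^{G/N}(X^N)\) such that, for every vector bundle \(W\) on \(X\),
\[
\chi\Big(X,\Fc\cdot\bigotimes_{g\in N}g^*W\Big)=\chi(X^N,\Fc_N\cdot W).
\]
\end{proposition}
\begin{proof}
Assume first that \(N=\langle h\rangle\) is central of order \(p\), and set \(u=h-1\).
For a \(kN\)-module \(A\) and \(1\le i\le p-1\), let \(B_i(A)\) be the kernel of the surjection
\[
u\colon u^{i-1}A/u^iA\to u^iA/u^{i+1}A.
\]
The functor \(B_i\) is additive and vanishes on free modules.
It therefore kills every trace \(\sum_{g\in N}g\varphi g^{-1}\) of a \(k\)-linear map \(\varphi\).

Let \(\varpi\colon X\to Y=X/N\) be the quotient, and \(\Gc\) an \(N\)-equivariant coherent sheaf on \(X\).
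Filtering \(\varpi_*\Gc\) by the images of the powers of \(u\) gives
\begin{equation}
\label{eq:B}
\chi(X,\Gc)=\sum_{i=1}^{p-1}i\,\chi(Y,B_i(\varpi_*\Gc))\in\Fp.
\end{equation}
The norm \(\Nm(a)=\prod_{g\in N}ga\) is multiplicative, and additive modulo traces.
So it makes \(B_i(\varpi_*\Gc)\) a \(\varpi_*\Oc_X\)-module.
The subring \(\Oc_Y\) acts through its Frobenius endomorphism, which is finite, hence this module defines a coherent sheaf \(\mathcal B_i(\Gc)\) on \(X\).
The change of scalars does not affect Euler characteristics, since \(k\) is perfect.
As \(\Nm(ha)=\Nm(a)\), the sheaf \(\mathcal B_i(\Gc)\) is killed by the ideal of \(X^N\).
It is \(G/N\)-equivariant when \(\Gc\) is \(G\)-equivariant.

Write \(\Nm W=\bigotimes_{g\in N}g^*W\).
A section \(w\) of \(W\) over an invariant open subset yields an invariant section \(\Nm(w)\) of \(\Nm W\), which is again additive in \(w\) modulo traces.
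We obtain a morphism
\[
\mathcal B_i(\Gc)\otimes W\to\mathcal B_i(\Gc\otimes\Nm W).
\]
Locally on \(Y\) the bundle \(W\) has a basis \((w_j)\), and \(\Nm W\) is the direct sum of the sheaves \(\Oc_X\Nm(w_j)\) and of a sheaf induced from the trivial group.
Hence this morphism is bijective.
By \eqref{eq:B}, we may take \(\Fc_N=\sum_ii\,[\mathcal B_i(\Fc)]\) when \(\Fc\) is a sheaf, and differences of such in general.

An arbitrary \(N\ne1\) contains a subgroup \(H\) of order \(p\) which is central in \(G\).
Let \(W'\) be the tensor product of the \(g^*W\) over representatives \(g\) of \(N/H\).
Apply the case just treated to \(H\) and \(W'\), and then induction to \(N/H\) acting on \(X^H\).
\end{proof}

\begin{para}
\label{p:fpf}
Taking \(N=G\) and \(W=\Oc_X\), we recover a result of \cite[(1.2.1)]{fpt}: if \(X^G=\varnothing\), then \(\chi\) vanishes on \(K_0^G(X)\).
\end{para}

\begin{corollary}
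\label{cor:local}
Let \(X,X'\) be projective \(G\)-varieties having a common invariant open subscheme \(U\) which contains both fixed loci.
If \(\Fc\in K_0^G(X)\) and \(\Fc'\in K_0^G(X')\) agree on \(U\), then \(\chi(X,\Fc)=\chi(X',\Fc')\).
\end{corollary}
\begin{proof}
Extend the common restriction to the closure of \(U\) in \(X\times X'\).
The push-forward of this extension to \(X\) differs from \(\Fc\) by a class coming from \(X\smallsetminus U\), to which (\ref{p:fpf}) applies.
The same holds for \(X'\).
\end{proof}

\subsection{Cyclic groups}
\begin{para}
\label{p:Lefschetz}
Let \(\sigma\) be an automorphism of a smooth connected projective variety \(P\), and let \(\Phi\) be the derived intersection of its graph with the diagonal.
The restriction to \(\Phi\) of an equivariant perfect complex \(\Gc\) carries an automorphism \(\sigma_\Gc\).
Its trace \(\ch(\Gc)\in H^0(\Phi,\Oc_\Phi)\) is multiplicative in \(\Gc\).
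The Lefschetz formula provides a linear form \(\int\) on \(H^0(\Phi,\Oc_\Phi)\) such that
\[
\int\ch(\Gc)=\sum_i(-1)^i\tr(\sigma\mid H^i(P,\Gc)).
\]
See \cite[III, \S6]{SGA5}, and \cite{BZN} for the derived formulation.

We recall the argument, which works in every characteristic.
By Serre duality, the identity of \(R\Gamma(P,\Gc)\) is the image of \(\mathrm{id}_\Gc\) under the Gysin map \(\Delta_*\Oc_P\to\Oc_P\boxtimes\omega_P[\dim P]\), tensored with \(\Gc\boxtimes\Gc^\vee\).
One obtains the Lefschetz number by restricting to the graph, contracting \(\Gc\) with \(\Gc^\vee\), and applying \(H^{\dim P}(P,\omega_P)\to k\).
The restriction of the Gysin map to the graph is a map \(\Oc_\Phi\to\omega_P[\dim P]\), which defines \(\int\).
\end{para}

\begin{proposition}
\label{prop:cyclic}
Assume that \(G\) is cyclic.
Let \(E\) be an equivariant vector bundle on \(X\), and \(\Fc\in K_0^G(X)\).
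If \(\pi_q(\alpha)>\dim X^G\), then \(\chi(X,\Fc\cdot m_\alpha(E))=0\).
\end{proposition}
\begin{proof}
We may assume that \(\Fc\) is a sheaf, and by (\ref{p:fpf}) that \(d=\dim X^G\ge0\).
Embed \(X\) equivariantly in a product \(P\) of a projective space and a Grassmannian, in such a way that \(E\) extends equivariantly to \(P\).
Choose \(d+1\) affine open subschemes of \(P\) whose union \(U\) contains \(X^G\).

Let \(\sigma\) generate \(G\), and set \(z=\ch(m_\alpha(E))\).
Since \(\sigma\) acts unipotently on cohomology, (\ref{p:Lefschetz}) gives
\[
\chi(X,\Fc\cdot m_\alpha(E))=\int\tr(z\cdot\sigma_\Fc).
\]
The complex \(\Fc|_\Phi\) is supported on \(X^G\), so it suffices to prove that \(z\) vanishes on \(\Phi\cap U\).

Set \(n=\pi_q(\alpha)\).
For square matrices \(x,y\), let \(\Gamma(x,y)\) be the coefficient of \(b_\alpha\) in
\[
\det\Big(1+\sum_{i\ge1}b_i\,x^{i-q\lfloor i/q\rfloor}y^{\lfloor i/q\rfloor}\Big).
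\]
This polynomial is invariant under conjugation and homogeneous of degree \(n\) in \(y\).
Moreover \(\Gamma(x,x^q)\) is the value of \(m_\alpha\) on the eigenvalues of \(x\).

Now take \(x=\sigma_E-1\), and write \(\mathcal E=\mathcal End(E|_\Phi)^\vee\).
View \(x^q\) as a morphism \(\mathcal E\to\Oc_\Phi\), and \(\Gamma(x,-)\) as a section of \(\Sym^n\mathcal E\).
Then \(z\) is the image of this section under the induced morphism \(\Sym^n\mathcal E\to\Oc_\Phi\).
Indeed this identity is pulled back from the stack of matrices modulo conjugation.

On the classical fixed scheme we have \(x^q=\sigma_E^q-1=0\).
Thus \(\mathcal E\to\Oc_\Phi\) factors through the \(1\)-connective module \(\mathcal J=\tau_{\ge1}\Oc_\Phi\), and \(z\) comes from \(H^0(\Phi,\mathbf L\!\Sym^n\mathcal J)\).
By a theorem of Quillen, the \(n\)-th derived symmetric power of a \(1\)-connective module is \(n\)-connective \cite[25.2.4.1]{SAG}.
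Since \(\Phi\cap U\) is separated and covered by \(d+1\) affines, and \(n>d\), we have \(H^0(\Phi\cap U,\mathbf L\!\Sym^n\mathcal J)=0\).
\end{proof}

\subsection{Semidirect products}
\begin{theorem}
\label{th:bound}
Let \(G=N\rtimes\langle\sigma\rangle\), let \(E\) be an equivariant vector bundle on \(X\), and let \(\Fc\in K_0^G(X)\).
If the parts of \(\beta\) are divisible by \(|N|\) and \(\pi_q(\beta)>\dim X^G\), then \(\chi(X,\Fc\cdot m_\beta(E))=0\).
\end{theorem}
\begin{proof}
Let \(n=|N|\).
By (\ref{prop:norm}), we have \(\chi(X,\Fc\cdot z^n)=\chi(X^N,\Fc_N\cdot z)\) when \(z\) is the class of an equivariant bundle.
Both sides are additive in \(z\), so this holds for \(z=m_\alpha(E)\), where \(\beta=n\alpha\).
Now \(z^n=m_\beta(E)\) and \(\pi_{q/n}(\alpha)=\pi_q(\beta)\).
We conclude by applying (\ref{prop:cyclic}) to the action of \(\langle\sigma\rangle\) on \(X^N\).
\end{proof}

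\begin{corollary}
\label{cor:bound}
Theorem~\ref{thm:bound} holds.
\end{corollary}
\begin{proof}
We may assume that \(X\) is smooth of pure dimension \(|\alpha|\).
Choose an equivariant line bundle \(L\) such that \(T_X\otimes L^{\otimes p}\) is globally generated, and let \(E\) be the kernel of its evaluation morphism.
Then \(E\) and \(-T_X\) have the same Chern classes modulo \(p\).
Apply (\ref{th:bound}) and (\ref{p:RR}).
\end{proof}

\section{Actions with one fixed point}
\label{sect:construction}
For the rest of the paper, the group \(G\) is not cyclic.

\subsection{A pencil of curves}
\begin{para}
Choose a surjection \(G\to\Fp^2\), written \(g\mapsto(i_g,j_g)\), and an element \(\lambda\in k\smallsetminus\Fp\).
Let \(\gamma_g=i_g+j_g\lambda\), and \(\Gamma=\Fp+\Fp\lambda\).
We denote by \(U\) the space \(k^2\) with the action \(g(y,s)=(y+\gamma_gs,s)\).
\end{para}

\begin{proposition}
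\label{prop:pencil}
There exist a smooth projective \(G\)-surface \(S\) and an invariant morphism \(t\colon S\to\Pp^1\) such that:
\begin{enumerate}[label=(\roman*)]
\item the fibers \(C=t^{-1}(0)\) and \(t^{-1}(\infty)\) are smooth,
\item the surface \(S\) has a single fixed point \(c\), and \(c\in C\),
\item there is an equivariant morphism \(v\colon C\to\Pp(U)\) of degree \(p^2-1\).
\end{enumerate}
\end{proposition}
\begin{proof}
Let \(G\) act on \(\Pp^3\), with coordinates \((y:s:s':w)\), by \(y\mapsto y+i_gs+j_gs'\).
The surface \(S_0\) defined by
\[
\prod_{i,j\in\Fp}(y+is+js')=sw^{p^2-1}
\]
is invariant, and its only fixed point is \(c=(0:0:0:1)\).

The plane \(s'=\lambda s\) cuts out the curve \(C\) with equation \(\prod_{\gamma\in\Gamma}(y+\gamma s)=sw^{p^2-1}\).
The product is additive in \(y\), and its \(y\)-derivative is a nonzero multiple of \(s^{p^2-1}\).
So only \(c\) could be singular on \(C\), and there the \(s\)-derivative of the equation is nonzero.
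Hence \(C\) is smooth, and \(S_0\) is smooth along \(C\).
In particular \(S_0\) has isolated singularities, and is normal.

The base scheme of the pencil \(t=(s'-\lambda s)/w\) consists of \(p^2\) reduced points of \(C\smallsetminus\{c\}\).
Let \(S\) be obtained by blowing them up in the minimal resolution of \(S_0\).
Then \(t\) is a morphism with fiber \(C\) over \(0\), and (ii) holds.
Only finitely many fibers are singular, so a change of coordinate on \(\Pp^1\) gives (i).
Finally let \(v=(y:s)\) be the projection of the plane curve \(C\) from \(c\).
\end{proof}

We write \(t=t_0/t_\infty\), where \(t_0,t_\infty\) are invariant sections of \(t^*\Oc(1)\) without common zero.

\subsection{A model with normal crossings}
Until the end of \S\ref{sect:construction}, we assume that \(p\) is odd.

\begin{para}
\label{p:M}
Let \(\mathbb E=\End(U)\), with \(G\) acting by conjugation.
Let \(e\in\mathbb E\) be a general matrix of trace zero, and \(e_\gamma\) its conjugate by \(\left(\begin{smallmatrix}1&\gamma\\0&1\end{smallmatrix}\right)\).
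The entries of \(e_\gamma\) span the polynomials of degree \(\le2\) in \(\gamma\).
Hence any three distinct \(e_\gamma\) are linearly independent, and \(\sum_{\gamma\in\Gamma}e_\gamma=0\).
We also have \(\tr(e_\gamma e_{\gamma'})=\tr(e^2)-e_{21}^2(\gamma-\gamma')^2\).
As \(v\) is separable, we may thus assume that, for \(\gamma\ne\gamma'\) in \(\Gamma\):
\begin{enumerate}[label=(\roman*)]
\item the quadratic form \(\det\) is nondegenerate on \(\langle1,e_\gamma\rangle\) and on \(\langle1,e_\gamma,e_{\gamma'}\rangle\),
\item the eigenlines of \(e_\gamma\) are not branch points of \(v\).
\end{enumerate}

Let \(V=kG\oplus kf\), with \(f\) invariant, and let \(B=\Pp(V)\simeq\Pp^q\) be the space of lines in \(V\).
Let \(x_g\) be the coordinate of \(g\in G\), and \(\Psi=\prod_gx_g\).
Define an equivariant linear surjection
\[
M\colon V\to\mathbb E,\qquad f\mapsto1,\quad g\mapsto e_{\gamma_g}.
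\]
It kills \(\nu=\sum_{g\in G}g\).
Our variety will be a smooth model of the locus \(u=1\), where \(u\) is the invariant rational function on \(B\times S\) given by
\[
u=\frac{(\det M)^q}{\Psi^2\,t}.
\]
\end{para}

\begin{para}
\label{p:universal}
Consider the smooth subvariety of codimension three
\[
\mathbb I=\{(A,s)\mid s\in C,\ A\cdot v(s)=0\}\subset\mathbb E\times S.
\]
Let \(\mathbb M\) be obtained by blowing up \(\mathbb I\), and then the strict transform of \(0\times S\).
Let \(E_1,E_2\) be the exceptional divisors, and \(D_0,D_\infty,D_{\det}\) the strict transforms of the divisors \(t=0\), \(t=\infty\), \(\det=0\).

These five divisors are smooth and cross normally.
This is clear away from \(C\).
Near a point of \(C\) there are fiber coordinates \(y_1,\ldots,y_4\) on \(\mathbb E\) such that \(\det=y_1y_4-y_2y_3\), and \(\mathbb I\) is given by \(y_1=y_2=t=0\).
In the \(y_1\)-chart of the first blow-up we have \(t=y_1t'\) and \(\det=y_1(y_4-y_2'y_3)\), and the \(y_2\)-chart is similar.
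In the \(t\)-chart we have \(\det=t(y_1'y_4-y_2'y_3)\), and the second blow-up resolves this quadratic cone.

These charts also show that \(D_0\cap E_2=\varnothing\), and that \(\det^q/t\) has orders
\begin{equation}
\label{eq:orders}
-1,\ 1,\ q,\ q-1,\ 2q\quad\text{along}\quad D_0,\ D_\infty,\ D_{\det},\ E_1,\ E_2.
\end{equation}
The construction is equivariant for \(G\times\Gm\), where \(\Gm\) scales \(\mathbb E\).
\end{para}

\begin{para}
\label{p:wonderful}
For \(T\subsetneq G\), let \(V_T\subset V\) be spanned by \(f\) and \(T\).
Let \(\Ac\) be the set of nonzero subspaces of the form \(V_T\) or \(V_T\cap\ker M\).
It is stable under nonzero intersections.
Let \(\widetilde B\) be obtained by blowing up the strict transforms of the \(\Pp(F)\), for \(F\in\Ac\), in order of increasing dimension.
This does not modify the locus \(\Psi\ne0\).

We recall the structure of this wonderful model \cite{DCP}.
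Its boundary divisors \(D_F\), for \(F\in\Ac\), are smooth and cross normally.
The strata correspond to the chains \(F_1\subsetneq\cdots\subsetneq F_l\) in \(\Ac\).
Setting \(F_0=0\) and \(F_{l+1}=V\), the stratum is
\[
\Sigma=\prod_{j=1}^{l+1}\Pp(F_j/F_{j-1})^\circ,
\]
where in each factor one removes the members of \(\Ac\) lying strictly between \(F_{j-1}\) and \(F_j\).
Near a point of \(\Sigma\), the morphism to \(B\) is given by
\[
w_1+\varepsilon_1(w_2+\varepsilon_2(w_3+\cdots+\varepsilon_lw_{l+1})).
\]
Here \(\varepsilon_j\) is an equation of \(D_{F_j}\), and \(w_j\) is a normalized vector in a complement of \(F_{j-1}\) in \(F_j\).

Let \(i\) be the least index such that \(F_i\not\subset\ker M\).
Then \(M=\varepsilon_1\cdots\varepsilon_{i-1}M'\), where \(M'\) restricts to \(M(w_i)\) on \(\Sigma\).
Globally \(M'\) is a section of \(\mathbb E\) tensored with a line bundle, that is, a morphism \(\widetilde B\to[\mathbb E/\Gm]\).
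We define a projective \(G\)-variety
\[
Y=\widetilde B\times_{[\mathbb E/\Gm]}[\mathbb M/\Gm].
\]
\end{para}

\begin{lemma}
\label{lemm:snc}
The variety \(Y\) is smooth of dimension \(q+2\).
The preimages of the divisors \(D_F\) and of the five divisors of (\ref{p:universal}) are smooth and cross normally.
\end{lemma}
\begin{proof}
Locally \(Y\) is defined by four equations in \(\widetilde B\times\mathbb M\).
So it suffices to show that the preimage of each stratum \(\Sigma\) is smooth of dimension \(\dim\Sigma+2\), and that the five divisors cut it in smooth divisors crossing normally.

If \(i=l+1\), this holds because \(V/F_l\to\mathbb E\) is surjective, so that \(\Sigma\to[\mathbb E/\Gm]\) is smooth.

If \(i\le l\), then \(F_i=V_T\) for some \(T\).
The locus \(F_i\cap\ker M\) has been removed from the \(i\)-th factor of \(\Sigma\), so \(M'\) induces a smooth morphism \(\Sigma\to\Pi=\Pp(M(V_T))\).
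By (\ref{p:M}), the space \(\Pi\) is transverse to the quadric \(Q=\{\det=0\}\) in \(\Pp(\mathbb E)\).
It remains to see that \(\Pi\times S\) is transverse to the projectivization of \(\mathbb I\).
This amounts to the transversality of the morphisms
\[
\ker\colon\Pi\cap Q\to\Pp(U)\quad\text{and}\quad v\colon C\to\Pp(U).
\]
If \(\dim\Pi\ge2\), the first is smooth.
If \(\dim\Pi=1\), we use (\ref{p:M}.ii).
If \(\dim\Pi=0\), then \(\Pi\cap Q=\varnothing\).
\end{proof}

\subsection{The smooth variety}
\begin{para}
\label{p:X}
The orders of \(u\) along the five divisors in \(Y\) are given by \eqref{eq:orders}.
Let \(n_F\) be the number of coordinates \(x_g\) vanishing on \(F\in\Ac\).
The order of \(u\) along \(D_F\) is \(-2n_F<0\) if \(F=V_T\), and \(2q-2n_F>0\) if \(F\subset\ker M\).
Distinct divisors \(D_F\) in one \(G\)-orbit are disjoint, and we treat their union as a single smooth invariant divisor.

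We now blow up, repeatedly, the nonempty intersection of a divisor of order \(m>0\) with a divisor of order \(-m'<0\) \emph{other than \(D_0\)}.
At each step we choose a pair for which \((\max(m,m'),\min(m,m'))\) is lexicographically maximal.
The exceptional divisor has order \(m-m'\), and only belongs to smaller pairs.
So the process terminates, with a smooth projective \(G\)-variety \(Y'\).
All the centers lie over the divisors \(D_{V_T}\).

Let \(X\subset Y'\) be the member \(u=1\) of the pencil spanned by the divisors of zeros and poles of \(u\).
It is invariant, of pure dimension \(q+1\).
\end{para}

\begin{lemma}
The variety \(X\) is smooth.
\end{lemma}
\begin{proof}
Let \(\xi\in X\).
Suppose that \(\xi\) is a base point of the pencil.
Then \(D_0\) is the only polar divisor through \(\xi\).
The local equation of \(X\) says that a coordinate defining \(D_0\) equals a unit times a nonconstant monomial in other coordinates.
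So \(X\) is smooth at \(\xi\).

Otherwise \(u\) is a unit at \(\xi\), and we must show that the form
\[
\omega=\dlog u=-2\dlog\Psi-\dlog t
\]
does not vanish there.
Blowing up a stratum does not change the bundle of logarithmic forms.
It thus suffices to show that \(\omega\) is nonzero, as a logarithmic form, at the image \(\bar\xi\in Y\) of \(\xi\).
This is clear if \(\bar\xi\) lies on none of the divisors of (\ref{lemm:snc}), since \(\dlog\Psi\) vanishes nowhere on \(\{\Psi\ne0\}\).

If \(\bar\xi\) lies on one of these divisors, then \(u\) is not a unit at \(\bar\xi\), so \(\bar\xi\) lies under a center.
Hence it lies over a stratum \(\Sigma\) such that \(F_l=V_T\) for some \(T\).
We may assume that all residues of \(\omega\) at \(\bar\xi\) vanish.
Then \(t\) is a unit at \(\bar\xi\) by \eqref{eq:orders}, and \(q-|T|\ge2\) as \(p\) is odd.
Since \(M'|_\Sigma\) does not depend on \(w_{l+1}\), the preimage of \(\Sigma\) in \(Y\) has the torus \(\Pp(V/V_T)^\circ\) as a direct factor.
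The restriction of \(\omega\) to that factor is \(-2\sum_{g\notin T}\dlog x_g\), which vanishes nowhere.
\end{proof}

\begin{theorem}
\label{th:example}
The variety \(X\) has exactly one fixed point.
The connected component containing it has Chern number \(c_{(q+1)}\equiv-2\bmod p\).
\end{theorem}
\begin{proof}
Let \(I=\{(x,s)\in B\times C\mid M(x)\cdot v(s)=0\}\), and let \(Y_0\) be the blow-up of \(B\times S\) along \(I\).
The hypersurface
\[
Z=\{t_\infty(\det M)^q=t_0\Psi^2\}\subset B\times S
\]
contains \(I\).
Let \(X_1\subset Y_0\) be its total transform minus the exceptional divisor.
Since \(D_0\cap E_2=\varnothing\), the varieties \(X\) and \(X_1\) coincide over \(\{\Psi\ne0\}\).

Both varieties map to \(Z\).
The fixed points of \(B\times S\) are the pairs \(([a\nu+a'f],c)\), at which \(t_0=0\) and \(\det M=a'^2\).
So \(Z\) has the single fixed point \(([\nu],c)\), where \(\Psi\ne0\).
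Near this point \(Z\) is smooth and tangent to \(B\times C\), and \(X_1\) is its blow-up along \(I\).
The fiber over this point is \(\Pp(\Hom(v(c),U))\simeq\Pp(U)\), which has one fixed point.
Therefore \(X\) and \(X_1\) each have one fixed point, lying in their common open subscheme.

Let \(n=q+1\).
The operation \(m_{(n)}\) is additive on exact sequences.
By (\ref{cor:local}) and (\ref{p:RR}), we obtain
\[
c_{(n)}(X)\equiv\deg\big([X_1]^{n+1}-[X_1]\cdot c_{(n)}(T_{Y_0})\big)\mod p.
\]
Let \(X_0\subset Y_0\) be the strict transform of \(B\times C\), and \(h\) the hyperplane class of \(B\).
Then \([X_1]=[X_0]+2qh\), and so \(c_{(n)}(X)\equiv c_{(n)}(X_0)\).

Now \(X_0\) is the blow-up of \(B\times C\) along \(I\), that is, the hypersurface
\[
\{(x,s,w)\mid M(x)\cdot v(s)\subset w\}\subset B\times C\times\Pp(U).
\]
Its class is \(h+\ell+\ell'\), where \(\ell\) has degree \(p^2-1\) on \(C\), and \(\ell'\) is the class of a point of \(\Pp(U)\).
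Each of the three factors has dimension \(<n\), hence
\[
c_{(n)}(X_0)=\deg(h+\ell+\ell')^{q+2}=(q+2)(q+1)(p^2-1)\equiv-2\mod p.
\]
The other components of \(X\), if any, together contribute zero by (\ref{p:fpf}).
\end{proof}

\section{Restricted representations}
\label{sect:restricted}
The prime \(p\) is arbitrary again.

\subsection{Shrinking the fixed locus of a support}
\begin{definition}
Let \(X\) be a \(G\)-variety, and \(y\) a point of the scheme \(X^G\).
A complex \(\Mc\in D^b_G(X)\) is \emph{negligible at \(y\)} if its stalk is a perfect complex over the skew group ring \(\Oc_{X,y}\rtimes G\).
\end{definition}

\begin{para}
\label{p:fiber}
Let \(R=\Oc_{X,y}\), with residue field \(\kappa\), and assume that \(R\) is regular.
The ring \(R\rtimes G\) is noetherian and local with residue field \(\kappa\), and
\[
\kappa\Lo_{R\rtimes G}\Mc_y=k\Lo_{kG}(\kappa\Lo_R\Mc_y).
\]
So \(\Mc\) is negligible at \(y\) if and only if \(\kappa\Lo_R\Mc_y\) has finite projective dimension over \(kG\).
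For instance, this holds for \(kG\otimes\Gc\), where \(\Gc\) is any equivariant coherent sheaf.
\end{para}

\begin{lemma}
\label{lemm:retract}
Let \(R\) be as in (\ref{p:fiber}), and \(J\subsetneq R\) an invariant ideal.
There is an integer \(a\ge1\) with the following property.
If \(W\) is a finite free \(R/J^a\)-module with a semilinear \(G\)-action, then \(W_0=W/JW\) is a direct summand of \((R/J)\Lo_RW_0\) in the derived category of \((R/J)\rtimes G\).
\end{lemma}
\begin{proof}
By the Artin--Rees lemma, the inverse system \(\Tor_i^R(R/J,R/J^j)\), indexed by \(j\), is pro-zero for \(i>0\).
These groups vanish for \(i>n=\dim R\).
Choose \(1=a_0\le\cdots\le a_n=a\) such that the successive transition maps vanish for all \(i>0\).

Consider the complexes \(K_j=(R/J)\Lo_R(W/J^{a_j}W)\).
The maps \(K_{j+1}\to K_j\) induce the identity of \(W_0\) on \(H_0\), and zero on the other homology groups.
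The complexes \(\tau_{\ge1}K_j\) have homology in the \(n\) degrees \(1,\ldots,n\), so the composite \(\tau_{\ge1}K_n\to\tau_{\ge1}K_0\) is zero.
Thus \(K_n\to K_0\) factors through \(W_0\), giving a section of \(K_0\to W_0\).
\end{proof}

\begin{proposition}
\label{prop:shrink}
Let \(P\) be a smooth projective \(G\)-variety, and \(E\) an equivariant vector bundle on \(P\).
If \(\Mc\in D^b_G(P)\) is negligible at every nonclosed point of \(P^G\), then \(\lc\Mc,E\rc\in\mathcal D^0(G)\).
\end{proposition}
\begin{proof}
Let \(F\) be the set of points of \(P^G\) in the support of \(\Mc\).
If \(F\) is finite, we apply (\ref{lemm:D}.i) to a thickening of this support.
Otherwise we pick a nonclosed point \(\eta\in F\).
We will construct a triple \((P',E',\Mc')\) satisfying the same hypotheses, such that \(\lc\Mc',E'\rc=\pm\lc\Mc,E\rc\), and whose set \(F'\) is identified with a closed subset of \(F\) avoiding \(\eta\).
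The proposition then follows by noetherian induction.

\emph{Step 1: a fiber product.}
By the Artin--Rees lemma, \(\Mc\) is the push-forward of a complex \(\Mc_0\in D^b_G(X)\), for some invariant closed subscheme \(X\) whose underlying set is the support of \(\Mc\).
Let \(J\) be the ideal of \(X\), and let \(a\) be given by (\ref{lemm:retract}) for \(R=\Oc_{P,\eta}\).
Pulling back from \(P/G\), we find an ample equivariant line bundle \(\Lc\) with invariant sections \(\varphi_1,\ldots,\varphi_n,\psi\), such that the \(\varphi_j\) lie in \(J^a\Lc\) and cut out the set \(X\), while \(\psi(\eta)\ne0\).

Using the surface of (\ref{prop:pencil}), set \(P'=P\times S^n\), let \(E'\) be the pull-back of \(E\), and let
\[
Z=\{(y,s_1,\ldots,s_n)\mid\varphi_j(y)\,t_\infty(s_j)=\psi(y)\,t_0(s_j)\text{ for all }j\}\subset P'.
\]
Identify \(P\) with \(P\times\{c\}^n\).
Then \(Z\) contains the closed subscheme of \(P\) defined by \(J^a\), and the set underlying \(Z^G\) is \(F\).
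Near \(\eta\), the projection \(Z\to P\) is a base change of \(t^n\colon S^n\to(\Pp^1)^n\).
As \(t\) is smooth at \(c\), the ring \(R'=\Oc_{Z,\eta}\) is regular.

\emph{Step 2: the push-forward \(\Mc_1\) of \(\Mc_0\) to \(Z\) is negligible at \(\eta\).}
Let \(W\) be a finite free \(R'\)-module with a semilinear \(G\)-action, and \(W_0=W\otimes_{R'}(R/J)\).
The surjection \(R'\to R/J\) factors through \(R/J^a\).
By (\ref{lemm:retract}), the complex
\[
\Mc_{1,\eta}\otimes_{R'}W=\Mc_{0,\eta}\otimes_{R/J}W_0
\]
is therefore a direct summand of \(\Mc_\eta\Lo_RW_0\).
The latter has finite projective dimension over \(kG\), since \(\Mc_\eta\) is perfect over \(R\rtimes G\).
As \(R'\) is regular, its residue field has a finite resolution by such modules \(W\).
We conclude by (\ref{p:fiber}).

\emph{Step 3: cancellation at \(\eta\).}
Call a bundle on \(Z\) \emph{induced} if it is a finite sum of bundles \(kG\otimes\Lc^{\otimes j}\) with \(j\in\Zz\).
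Every equivariant coherent sheaf on \(Z\) is a quotient of an induced bundle.
Truncating a resolution of \(\Mc_1\) gives a triangle
\[
\mathcal P\to\Mc_1\to\mathcal N[m],
\]
where \(\mathcal P\) is a bounded complex of induced bundles, and \(\mathcal N\) is a sheaf.
By Step~2, the module \(\mathcal N_\eta\) is free over \(R'\rtimes G\) when \(m\) is large.
Global sections of a twist of \(\mathcal N\) provide a basis, hence a morphism from an induced bundle to \(\mathcal N\) which is bijective at \(\eta\).

Let \(\Mc'\) be the push-forward to \(P'\) of the cone of this morphism.
Its support lies in \(Z\) and avoids \(\eta\).
The class of an induced bundle is divisible by \(q\), so \(\lc\Mc',E'\rc=\pm\lc\Mc,E\rc\).
Finally, \(\Mc'\) is obtained by cones and shifts from \(\Mc\boxtimes\Oc_c\boxtimes\cdots\boxtimes\Oc_c\) and from sheaves \(kG\otimes\Gc\).
By (\ref{p:fiber}), all of these are negligible at the nonclosed points of \(P'^G\).
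\end{proof}

\subsection{Summands of a point}
\label{sect:summands}
We fix \(r\ge1\), and write \(\gl=\mathfrak{gl}_r\).
For a representation \(\rho\) of \(\GL_r\) and a bundle \(E\) of rank \(r\), we denote by \(\rho(E)\) the associated bundle.

\begin{para}
\label{p:Curtis}
There are \(p^r\) simple restricted \(\gl\)-modules, and each of them extends to a representation of \(\GL_r\) \cite[II.3.10, II.3.15]{Jantzen}.
If \(L\) is one of them, we write \([\rho:L]\) for its multiplicity as a composition factor of the \(\gl\)-module \(\rho\).
\end{para}

\begin{lemma}
\label{lemm:KS}
Let \(\Gr\) be a Grassmannian of a representation of \(G\).
Let \(\mathcal S\) be the quotient of \(D^b_G(\Gr)\) by the thick subcategory generated by the sheaves \(kG\otimes\Gc\).
Then \(\mathcal S\) has finite-dimensional morphism spaces, and its idempotents split.
\end{lemma}
\begin{proof}
By \cite{BLV}, there is a tilting bundle \(\Tc\) on \(\Gr\) which is a direct sum of tensor products of exterior powers of the tautological quotient bundle, and \(\Xi=\End(\Tc)\) has finite global dimension.
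The bundle \(\Tc\) is equivariant, so the functors \(R\!\Hom(\Tc,-)\) and \(-\Lo_\Xi\Tc\) induce an adjunction between \(D^b_G(\Gr)\) and \(D^b(\Xi\rtimes G)\).
It is an equivalence, since this can be checked after forgetting the action.
The thick subcategory in question is generated by \(kG\otimes\Tc\), and corresponds to the perfect complexes.

Induction from \(\Xi\) preserves injective modules, so \(\Xi\rtimes G\) has finite injective dimension on both sides.
By Buchweitz's theorem \cite[Theorem~4.4.1]{Buchweitz}, the category \(\mathcal S\) is the stable category of finite-dimensional maximal Cohen--Macaulay modules over \(\Xi\rtimes G\).
Idempotents lift along surjections of finite-dimensional algebras, and the lemma follows.
\end{proof}

\begin{theorem}
\label{th:mult}
Let \(L\) be a simple restricted \(\gl\)-module.
There exist a smooth projective \(G\)-variety \(P\), an equivariant bundle \(E\) of rank \(r\), and a complex \(\Mc\in D^b_G(P)\), negligible at every nonclosed point of \(P^G\), such that
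\[
\chi(P,\Mc\otimes\rho(E))=[\rho:L]\in\Fp
\]
for every representation \(\rho\) of \(\GL_r\).
\end{theorem}
\begin{proof}
Let \(\mathfrak i\subset kG\) be the augmentation ideal, and consider the square-zero extensions
\[
A=k\oplus(\mathfrak i\otimes\gl^\vee)\ \subset\ A'=k\oplus(kG\otimes\gl^\vee).
\]
Let \((\xi_j)\) be a basis of \(\gl\), with dual basis \((\xi_j^\vee)\).
The formula
\begin{equation}
\label{eq:action}
g(1\otimes w)=1\otimes w+\sum_j\big((g-1)\otimes\xi_j^\vee\big)\otimes\xi_jw
\end{equation}
defines a semilinear action on \(A\otimes k^r\).
This equivariant bundle is the pull-back of the tautological quotient \(E\) along an equivariant morphism \(\Spec A\to P\), where \(P\) is the Grassmannian of \(r\)-dimensional quotients of the vector space \(A\otimes k^r\).
The pull-back of \(\rho(E)\) is \(A\otimes\rho\), with the action given again by \eqref{eq:action}.

Let \(x\in P\) be the image of \(\Spec A\).
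We view \(A\)-modules as sheaves on \(P\).
There are two equivariant \(A\)-linear surjections
\[
a\colon A'\to\Oc_x,\qquad a'\colon A'\to A'/A=\Oc_x\otimes\gl^\vee.
\]
The kernel of \(a\) is a sum of copies of \(kG\otimes\Oc_x\), so \(a\) is invertible in the category \(\mathcal S\) of (\ref{lemm:KS}).
Thus \(-a'a^{-1}\) defines a linear map \(\theta\colon\gl\to\End_{\mathcal S}(\Oc_x)\).
Let \(\mathfrak A\) be the finite-dimensional algebra generated by its image.

For each \(\rho\), the functor \(R\Gamma(P,-\otimes\rho(E))\) induces a functor \(\Theta_\rho\) from \(\mathcal S\) to the stable module category of \(kG\).
It sends \(\Oc_x\) to the space \(\rho\) with trivial \(G\)-action, whose stable endomorphism ring is \(\End_k(\rho)\).
So \(\rho\) becomes an \(\mathfrak A\)-module.
By \eqref{eq:action}, the map
\[
\rho\to A'\otimes\rho,\qquad w\mapsto1\otimes w-\sum_j(1_G\otimes\xi_j^\vee)\otimes\xi_jw
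\]
is an equivariant section of \(\Theta_\rho(a)\).
Composing with \(-\Theta_\rho(a')\), we find that \(\theta(\xi)\) acts on \(\rho\) as \(\xi\) does.
The \(\mathfrak A\)-submodules of \(\rho\) are therefore its \(\gl\)-submodules.

By (\ref{p:Curtis}), the module \(L\) is a simple \(\mathfrak A\)-module.
Let \(\epsilon\in\mathfrak A\) be a corresponding primitive idempotent, so that \(\dim\epsilon\rho=[\rho:L]\) for all \(\rho\).
By (\ref{lemm:KS}), the image of \(\epsilon\) is represented by some \(\Mc\in D^b_G(P)\).
Then \(\Theta_\rho(\Mc)\simeq\epsilon\rho\).
This gives the formula, since perfect complexes over \(kG\) have Euler characteristic divisible by \(p\).

Finally let \(y\ne x\) be a point of \(P^G\).
Taking stalks defines a functor from \(\mathcal S\) to the quotient of \(D^b(\Oc_{P,y}\rtimes G)\) by the perfect complexes.
It kills \(\Oc_x\), hence also its summand \(\Mc\).
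\end{proof}

\section{Conclusion}
\label{sect:conclusion}
Recall that \(G\) is a noncyclic \(p\)-group of order \(q\).

\subsection{Isolated fixed points}
Let \(\mathcal K\subset\Fp[\mathbf b]\) be the orthogonal of the ideal \((e_1^p,e_2^p,\ldots)\) of \(\Lambda\).

\begin{proposition}
\label{prop:K}
We have \(\mathcal K\subset\mathcal D^0(G)\).
\end{proposition}
\begin{proof}
An element of \(\mathcal K\) kills the multiples of \(e_i\) for large \(i\).
So for some \(r\) it is a linear form on
\[
\Lambda_r=\Fp[e_1,\ldots,e_r]/(e_1^p,\ldots,e_r^p).
\]
Evaluating symmetric functions on the standard representation identifies \(R(\GL_r)/p\) with the localization of \(\Fp[e_1,\ldots,e_r]\) at \(1+e_1+\cdots+e_r\).
Thus \(\Lambda_r\) is a quotient of \(R(\GL_r)/p\).

In the latter ring, \(e_i^p\) is the Frobenius twist of the virtual representation \(e_i\), which has dimension zero.
As \(\gl\) acts trivially on Frobenius twists, the linear forms \(\rho\mapsto[\rho:L]\) factor through \(\Lambda_r\).
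By (\ref{p:Curtis}) these are \(p^r\) linearly independent forms, so they span the dual of \(\Lambda_r\).
Each belongs to \(\mathcal D^0(G)\), by (\ref{th:mult}) and (\ref{prop:shrink}).
\end{proof}

\subsection{Fixed locus dimension}
Let \(\mathfrak a^d\subset\Lambda\) be the ideal generated by the \((m_\alpha)^p\) with \(\pi_{q/p}(\alpha)>d\).
Theorem~\ref{thm:main} follows from the next statement by taking orthogonals.

\begin{theorem}
\label{th:main}
For every \(d\ge0\) we have \((\mathfrak a^d)^\perp\subset\mathcal D^d(G)\), with equality when \(G=\Zz/p\times\Zz/p^s\).
\end{theorem}
\begin{proof}
Let \(e^I\) run over the monomials in the \(e_i\) with all exponents \(<p\).
They form a basis of \(\Lambda\) over its subring of \(p\)-th powers.
Hence the elements \(e^I(m_\alpha)^p\) form an \(\Fp\)-basis of \(\Lambda\).
Let \((\kappa_I)\) be the basis of \(\mathcal K\) dual to \((e^I)\).
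Since \(\kappa_I\) kills the multiples of \((m_\gamma)^p\) for \(\gamma\ne\varnothing\), the coproduct formula gives
\[
\langle e^J(m_\beta)^p,\ \kappa_I\,b_{p\alpha}\rangle=
\begin{cases}
0&\text{if }|\beta|>|\alpha|,\\
\delta_{IJ}\,\delta_{\alpha\beta}&\text{if }|\beta|=|\alpha|.
\end{cases}
\]
So the elements \(\kappa_Ib_{p\alpha}\) are linearly independent.

Let \(\mathcal W\) be the span of those with \(\pi_{q/p}(\alpha)\le d\).
By (\ref{prop:K}) and (\ref{lemm:D}), we have \(\mathcal W\subset\mathcal D^d(G)\).
The space \(\mathcal W\) depends only on \(d\) and on the order of \(G\).
So this inclusion also holds for the group \(G'=\Zz/p\times\Zz/(q/p)\).
Applying (\ref{th:bound}) to \(G'\) with \(N=\Zz/p\), and \(\Fc=f(E)\) for arbitrary \(f\in\Lambda\), we obtain
\[
\mathcal W\subset\mathcal D^d(G')\subset(\mathfrak a^d)^\perp.
\]
The quotient \(\Lambda/\mathfrak a^d\) is spanned by the elements \(e^I(m_\alpha)^p\) with \(\pi_{q/p}(\alpha)\le d\).
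In each degree, the dimension of \((\mathfrak a^d)^\perp\) is therefore at most that of \(\mathcal W\).
Hence the three spaces coincide, which proves both assertions.
\end{proof}

\end{document}
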